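\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gah}{{}_G\mathcal{A}_H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[Fission via the big cell]{Inside the double:\\ Fission via the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of Boalch's theorem \cite{fission} that the fission space
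$$\gah=G\times U_-\times U_+\times H$$
is quasi-Hamiltonian. Here $G$ is a complex reductive group, $H$ is a Levi subgroup, and $U_\pm$ are the unipotent radicals of two opposite parabolics meeting in $H$.

In the theory of Alekseev--Malkin--Meinrenken \cite{AMM}, symplectic moduli spaces of flat connections are assembled from a few elementary spaces, among them the {\em double} $G\times G$. Irregular singularities supply further pieces. Boalch found the first of these in \cite{saqh}, with $H$ a maximal torus, and in \cite{fission} he allowed any Levi subgroup. The space $\gah$ lets the structure group drop from $G$ to $H$ across a circle on a surface, and all the constructions of \cite{fission} rest on this one theorem. Its extension to more unipotent factors \cite{gbs} underlies the algebraic theory of wild character varieties (see \cite{HY} for a recent application).

We know of two kinds of proof. The first \cite{fission, gbs} is a direct verification. In \cite{fission} it consists of two cubic expansions for $d\omega$, a moment map calculation for $G$, another for $H$, and a further calculation of $\omega$ on a pair of tangent vectors to control the kernel. The second is due to Li-Bland--\v{S}evera \cite{LS} (see also \cite{LS2}), who obtain $\gah$ from a quilted annulus. This is conceptual and very general, but one first needs the quasi-Hamiltonian structure on moduli spaces of marked surfaces and a reduction theorem for morphisms of Manin pairs.

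Here we will choose a frame in which the two-form has constant coefficients. One contraction of this expression then gives both moment map conditions and the kernel condition, and the formula for $d\omega$ comes from the product rule for the three-form on $G$. No fusion, reduction or Dirac geometry is used, and even the case of the double is not assumed. The only general facts needed are two standard ones, and their brief proofs are included in the appendix.

\begin{rmk}
Several ingredients are borrowed. The product rule is the Polyakov--Wiegmann identity \cite{PW}, and its use to compute $d\omega$ is familiar from \cite{Wei, AMM}. The operator $R$ below is the standard classical $r$-matrix, and the combinations $(R\pm1)/2$ are those of Semenov-Tian-Shansky's factorisation theory \cite{STS}. For $H$ a maximal torus, the term distinguishing $\gah$ from the double appears (up to conventions) in Alekseev--Bursztyn--Meinrenken \cite[Proposition 3.15]{ABM}, as the two-form on the open leaf of the Gauss--Dirac structure. Finally, on vectors killed by the whole moment map, our formula \eqref{eq: key} is equivalent to the one reached at the end of the calculation in \cite{fission}. Our contribution is its quick derivation, on a larger set of vectors, so that it accounts for the $H$-action as well as the kernel.
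\end{rmk}

\section{Strategy}

The product $p=u_-^{-1}hu_+$ identifies $U_-\times U_+\times H$ with the big cell of $G$. Thus $\gah$ may be pictured as an open part of the double $\{(C,p)\}=G\times G$. It has the same $G$-valued moment map $C^{-1}pC$, and its two-form is that of the double plus one extra term.

A variation of $p$ is usually carried to the Lie algebra $\g$ by left or by right translation. On the big cell there is a better choice, which is to translate partly on each side:
$$\la=u_-\,(dp)\,(hu_+)^{-1}.$$
The variations of the three factors of $p$ are then just the three components of $\la$ in $\g=\lu_-\oplus\h\oplus\lu_+$. The extra term becomes a constant skew form on $\g$, given by the operator $R$ that acts as $-1,0,1$ on these summands.

Now move $C$ and $p$ while keeping $C^{-1}pC$ fixed. The two occurrences of $C$ give two elements $a,b\in\g$, and $\la$ takes the value $a-b$. On contracting the two-form with such a vector, the double contributes $\frac12(a+b)$ and the extra term contributes $\frac12R(a-b)$. Their sum is
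$$\tfrac12(a+b)+\tfrac12R(a-b)=a_++\tfrac12(a_0+b_0)+b_-.$$
For $\GL_n(\mathbb{C})$ this is the block matrix that agrees with $a$ above the diagonal, with $b$ below it, and with their average on it. The moment map for $H$ and the kernel condition can both be read off from it.

\section{The Fission Spaces}

Fix a connected complex reductive group $G$, and a nondegenerate invariant symmetric bilinear form $(\ ,\ )$ on its Lie algebra $\g$. Let $H$ be the centraliser of a semisimple element $A\in\g$, with Lie algebra $\h$. Given a Cartan subalgebra containing $A$ and a system of positive roots, write $\lu_+$ (resp.\ $\lu_-$) for the sum of the root spaces of the positive (resp.\ negative) roots not vanishing on $A$. The positive roots are understood to be such that $\lu_\pm$ are subalgebras normalised by $H$.\footnote{This is tacit in \cite{fission}, where it is needed for the groups $U_\pm$ and the action of $H$ on them to be defined. It says that $\h\oplus\lu_\pm$ are opposite parabolic subalgebras, as in \cite{gbs}.} Put $U_\pm=\exp(\lu_\pm)$.

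We will write $X=X_-+X_0+X_+$ for the components of an element (or of a $\g$-valued form) in
$$\g=\lu_-\oplus\h\oplus\lu_+.$$
The group $H$ preserves each summand. Since a root space pairs only with its opposite, and $\lu_\pm$ is an ideal of $\h\oplus\lu_\pm$, we have
\begin{gather}
(\lu_\pm,\ \h\oplus\lu_\pm)=0, \label{eq: orth}\\
\Ad_uX\in X+\lu_\pm\qquad\text{for } u\in U_\pm,\ X\in\h\oplus\lu_\pm. \label{eq: unip}
\end{gather}
Nothing else about these groups will be used.

Denote a point of $\gah=G\times U_-\times U_+\times H$ by $(C,u_-,u_+,h)$, and set $p=u_-^{-1}hu_+$. With $\theta=g^{-1}dg$ and $\bar\theta=(dg)g^{-1}$ the Maurer--Cartan forms of $G$, put
$$\bar\ga=C^*\bar\theta,\qquad \cP=p^*\theta,\qquad \bar\cP=p^*\bar\theta,\qquad \bar\cU_\pm=u_\pm^*\bar\theta.$$

\begin{thm}[Boalch \cite{fission}]\label{thm: qh}
Let $(g,k)\in G\times H$ act on $\gah$ by
$$(g,k)\cdot(C,u_-,u_+,h)=(kCg^{-1},\ ku_-k^{-1},\ ku_+k^{-1},\ khk^{-1}).$$
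Then the map $\mu=(\mu_G,\mu_H)=(C^{-1}pC,\ h^{-1})$ and the two-form $\omega$ defined by
\begin{equation}\label{eq: omega}
2\omega=(\bar\ga,\Ad_p\bar\ga)+(\bar\ga,\cP+\bar\cP)+(\bar\cU_-,\Ad_h\bar\cU_+)
\end{equation}
make $\gah$ into a complex quasi-Hamiltonian $G\times H$-space.
\end{thm}

The proof occupies the next section.

\begin{eg}
If $A=0$ then $U_\pm$ are trivial, the last term of \eqref{eq: omega} disappears and we have the double. The two parts of Lemma \ref{lem: contract} below are then its two moment map conditions.
\end{eg}

\section{Proof of Theorem \ref{thm: qh}}

We keep the conventions of \cite{fission}. The pairing of $\g$-valued forms includes the wedge product, so for one-forms $\phi,\psi$ we have $(\phi,\psi)=-(\psi,\phi)$, and the contraction of $(\phi,\psi)$ with a vector $v$ is $(\phi(v),\psi)-(\psi(v),\phi)$. The canonical three-form is $\eta=\frac1{12}(\theta,[\theta,\theta])$. Inversion pulls $\theta,\bar\theta,\eta$ back to $-\bar\theta,-\theta,-\eta$. The pairing and the forms $\theta,\bar\theta,\eta$ of $H$ are the restrictions of those of $G$. Fundamental vector fields are $(v_X)_m=-\frac{d}{dt}(e^{tX}\cdot m)\vert_{t=0}$.

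Let a group $K$ (for us $G\times H$) with Lie algebra $\lk$ act on a complex manifold $M$. An equivariant map $\mu:M\to K$ and an invariant holomorphic two-form $\omega$ make $M$ a {\em complex quasi-Hamiltonian $K$-space} if:

\smallskip
\noindent(QH1). $d\omega=\mu^*\eta$.

\noindent(QH2). $\omega(v_X,\cdot\,)=\frac12\bigl(X,\mu^*(\theta+\bar\theta)\bigr)$ for each $X\in\lk$.

\noindent(QH3). $\Ker\omega_m=\{(v_X)_m \mid X\in\lk,\ \Ad_{\mu(m)}X=-X\}$ for each $m\in M$.
\smallskip

The two standard facts proved in the appendix are as follows. First, for any maps $f,g:M\to G$,
\begin{equation}\label{eq: pw}
(fg)^*\eta=f^*\eta+g^*\eta-\tfrac12\,d(f^*\theta,g^*\bar\theta).
\end{equation}
Second, given (QH2), the axiom (QH3) holds as soon as $\Ker\omega\cap\Ker d\mu=0$.

From now on $M=\gah$. Define four $\g$-valued one-forms on $M$:
\begin{align*}
\al&=\Ad_{u_-}\bar\ga, & \la&=\Ad_{u_-}\bar\cP=\Ad_{hu_+}\cP,\\
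\be&=\Ad_{hu_+}\bar\ga, & \nu&=\Ad_{u_-C}\,\mu_G^*\bar\theta=\Ad_{hu_+C}\,\mu_G^*\theta.
\end{align*}
The alternative expressions agree because $u_-p=hu_+$ and $C\mu_G=pC$. Differentiating these two relations, by the rule $(fg)^*\bar\theta=f^*\bar\theta+\Ad_f\,g^*\bar\theta$, and applying $\Ad_{u_-}$ to the second, gives
\begin{equation}\label{eq: frame}
\la=-\bar\cU_-+h^*\bar\theta+\Ad_h\bar\cU_+,\qquad\qquad \al+\nu=\la+\be.
\end{equation}
The three terms of $\la$ here are its components $\la_-,\la_0,\la_+$. In particular
$$(\bar\ga,\la):T_mM\to\g\oplus\g$$
is an isomorphism at every point. By invariance of the pairing, \eqref{eq: omega} reads, term by term,
\begin{equation}\label{eq: const}
2\omega=(\al,\be)+(\al+\be,\la)+(\la_+,\la_-).
\end{equation}

\begin{lem}\label{lem: contract}
Let $v$ be a tangent vector to $M$, and put $a=\al(v)$, $b=\be(v)$, $l=\la(v)$.

1) If $dp(v)=0$ then $\omega(v,\cdot\,)=\frac12(a+b,\nu)$.

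2) If $d\mu_G(v)=0$ then $l=a-b$ and
\begin{equation}\label{eq: key}
\omega(v,\cdot\,)=\bigl(a_++\tfrac12(a_0+b_0)+b_-,\ \la\bigr).
\end{equation}
\end{lem}

\begin{proof}
Contract \eqref{eq: const} with $v$, using \eqref{eq: orth} for the last term:
$$2\omega(v,\cdot\,)=(a,\be)-(b,\al)-(l,\al+\be)+(a+b+l_+-l_-,\ \la).$$
Both $(a,\al)$ and $(b,\be)$ equal $(\bar\ga(v),\bar\ga)$, so the first two terms factorise in two ways:
$$(a,\be)-(b,\al)=(a+b,\ \be-\al)=(a-b,\ \al+\be).$$
In case 1) we have $l=0$, and the first factorisation gives $2\omega(v,\cdot\,)=(a+b,\be-\al+\la)=(a+b,\nu)$. In case 2) we have $\nu(v)=0$, so $l=a-b$ by \eqref{eq: frame}. The second factorisation then cancels the term $-(l,\al+\be)$, and in the remaining term $a+b+l_+-l_-=2a_++a_0+b_0+2b_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: qh}]
The element $(g,k)$ conjugates each of $\bar\ga,u_\pm,h,p$ by the constant $k$, and $\mu_G$ by $g$. So $\omega$ is invariant and $\mu$ is equivariant.

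\smallskip
(QH1). Two applications of \eqref{eq: pw} give, for any maps $x,y,z:M\to G$,
\begin{align*}
(x^{-1}yz)^*\eta={}&-x^*\eta+y^*\eta+z^*\eta\\
&+\tfrac12\,d\bigl\{(x^*\bar\theta,\ y^*\bar\theta+\Ad_y z^*\bar\theta)+(z^*\bar\theta,\ y^*\theta)\bigr\}.
\end{align*}
Both $\mu_G=C^{-1}pC$ and $p=u_-^{-1}hu_+$ have this shape. By \eqref{eq: orth} we have $u_\pm^*\eta=0$, and $\bar\cU_\pm$ pair to zero with $\h$-valued forms. Thus
\begin{align*}
\mu_G^*\eta-p^*\eta&=\tfrac12\,d\bigl\{(\bar\ga,\Ad_p\bar\ga)+(\bar\ga,\cP+\bar\cP)\bigr\},\\
p^*\eta-h^*\eta&=\tfrac12\,d(\bar\cU_-,\Ad_h\bar\cU_+).
\end{align*}
The sum of these equations is $\mu_G^*\eta+\mu_H^*\eta=d\omega$.

\smallskip
(QH2). By linearity the two factors of $G\times H$ may be treated in turn. The action of $G$ fixes $p$, and for $X\in\g$ we have $\bar\ga(v_X)=\Ad_CX$. So $a=\Ad_{u_-C}X$ and $b=\Ad_{hu_+C}X$. Part 1) of the lemma and the two expressions for $\nu$ give
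$$2\omega(v_X,\cdot\,)=(a,\nu)+(b,\nu)=(X,\ \mu_G^*\bar\theta+\mu_G^*\theta).$$
The action of $H$ fixes $\mu_G$, and for $X\in\h$ we have $\bar\ga(v_X)=-X$. So $a\in-X+\lu_-$ and $b\in-\Ad_hX+\lu_+$ by \eqref{eq: unip}. Since $\la_0=h^*\bar\theta$, formula \eqref{eq: key} gives
$$2\omega(v_X,\cdot\,)=-(X+\Ad_hX,\ h^*\bar\theta)=(X,\ \mu_H^*\theta+\mu_H^*\bar\theta).$$

\smallskip
(QH3). Let $v\in\Ker\omega\cap\Ker d\mu$. As $\la$ maps the tangent space onto $\g$, formula \eqref{eq: key} shows that $a_+=b_-=a_0+b_0=0$. Moreover $a_0-b_0=l_0=0$, because $dh(v)=0$. Hence $a\in\lu_-$ and $b\in\lu_+$, and therefore
$$\bar\ga(v)=\Ad_{u_-}^{-1}a=\Ad_{hu_+}^{-1}b\ \in\ \lu_-\cap\lu_+=0.$$
Then $a=b=0$, so $\la(v)=a-b=0$ too, and $v=0$.
\end{proof}

\appendix
\section{Two standard facts}

The product rule \eqref{eq: pw} is the binomial theorem for a cube. The expression $(\phi\psi\chi)=\frac12(\phi,[\psi,\chi])$ is symmetric in the three $\g$-valued one-forms $\phi,\psi,\chi$, and $6\eta=(\theta^3)=(\bar\theta{}^3)$. Put $\phi=f^*\theta$ and $\psi=g^*\bar\theta$. Then $\Ad_g(fg)^*\theta=\phi+\psi$, so
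$$6(fg)^*\eta=6f^*\eta+6g^*\eta+3(\phi\phi\psi)+3(\phi\psi\psi).$$
The Maurer--Cartan equations $d\phi=-\frac12[\phi,\phi]$ and $d\psi=\frac12[\psi,\psi]$ show that the last two terms add up to $-3\,d(\phi,\psi)$.

For the kernel criterion (cf.\ \cite[Remark 5.3]{ABM}), assume (QH2) and $\Ker\omega\cap\Ker d\mu=0$. Work at a point $m$, with $k=\mu(m)$. For $w\in T_mM$ and $Z=(\mu^*\theta)(w)$, (QH2) says that
$$2\omega(v_X,w)=(X,\ Z+\Ad_kZ)=(X+\Ad_k^{-1}X,\ Z).$$
Thus $v_X\in\Ker\omega$ whenever $\Ad_kX=-X$. Conversely, if $w\in\Ker\omega$ then $\Ad_kZ=-Z$, and equivariance gives $(\mu^*\theta)(v_Z)=Z-\Ad_k^{-1}Z=2Z$. So $w-v_{Z/2}$ lies in $\Ker\omega\cap\Ker d\mu$, whence $w=v_{Z/2}$. This is (QH3).

\end{document}
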